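\documentclass[amsmath,amssymb,aps,nofootinbib,prd,onecolumn]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\newcommand{\tl}{\tilde{\lambda}}
\newcommand{\hd}{\hat{\delta}}
\newcommand{\ed}{\mathop{}\!\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title{Single-minus graviton tree amplitudes are positive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Half-collinear single-minus $n$-graviton tree amplitudes are evaluated for arbitrary kinematics.
The stripped amplitude, previously known as a product of $n-2$ soft factors in a decay region and as a nested alternating sum elsewhere, is shown to be an integral of the squared modulus of one Hodges determinant.
Equivalently, it is a sum over cubic trees with no cancellations, and for integer spinors it counts the solutions of $n-2$ algebraic equations.
The product of soft factors is the B\'ezout number of these equations.
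The smallest such product bounds the amplitude from above everywhere, is attained at generic kinematics only in a decay region, and never exceeds the amplitude by more than a universal factor per graviton.
Exact evaluation in general kinematics is shown to be \#P-hard.
\end{abstract}

\maketitle

Graviton tree amplitudes with two minus helicities are given by a single determinant~\cite{Hodges}.
Those with one minus helicity vanish at generic momenta, but Guevara, Lupsasca, Skinner, Strominger and Weil found that they have support on half-collinear configurations in $(2,2)$ signature~\cite{GLSSW}, as do their gluon counterparts~\cite{Gluon}.
In a restricted ``decay region,'' the stripped amplitude $M_{1\cdots n}$ is a product of $n-2$ soft factors.
Elsewhere, Ref.~\cite{GLSSW} gives it as an alternating sum over Feynman trees, each vertex of which is itself a sum over Cayley trees.
Even its sign cannot be read off from that expression.
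Simplifying it, and extending the use of $\mathcal{L}w_{1+\infty}$ symmetry beyond the decay region, were left as open problems.

Since then, the amplitudes have been supersymmetrized~\cite{BPTW} and related through matrix theory to an index of string webs~\cite{GLMS}.
The index was matched to gravity in the decay region and shown to obey the $w_{1+\infty}$ soft theorems in every chamber, but the comparison in general chambers was left open.
For gluons, a formula for general kinematics has been found as a signed sum of knot invariants~\cite{Knots}.

In this paper, we show that for all real spinors $\tl_i$ with zero sum,
\begin{align}
    \label{eq:Main}
    M_{1\cdots n}=\int_{\C^{n-2}}\prod_{a=1}^{n-2}\frac{\ed^2x_a}{2\pi}\,|\det H|^2\,
    \exp\Big(-\pi\sum_{a=1}^{n-2}u_a^2\Big),\qquad
    u_a=\sum_{j\neq a,n}[aj]\log|x_a-x_j|.
\end{align}
Here $x_{n-1}=0$, and $H$ is the $(n{-}2)\times(n{-}2)$ Hodges matrix with $\langle ij\rangle$ replaced by $x_i-x_j$.
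The formula contains no step functions and makes no reference to chambers.
It is equivalent to a finite sum of nonnegative terms, given in~\eqref{eq:Webs}.

We then extend the product formula to all kinematics, in the form
\begin{align}
    \label{eq:Bounds}
    C_0^{-n}B\le M_{1\cdots n}\le B,\qquad
    B:=\min_{p<q}\prod_{a\neq p,q}S_a,\qquad
    S_a:=\frac12\sum_{j=1}^n|[aj]|,
\end{align}
where $C_0$ depends on neither $n$ nor the kinematics.
At generic kinematics, the upper bound is attained exactly in the decay region and its relabelings.
An exponential loss in the lower bound is unavoidable.
Finally, we show that computing $M_{1\cdots n}$ exactly is \#P-hard.
Under standard complexity assumptions, no product or determinant that can be evaluated in polynomial time can therefore replace~\eqref{eq:Main}.

Our main tool is the Schwinger representation, which turns the Feynman diagrams into plane tropical curves.
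The resulting curve count is well studied.
Its invariance and its relation to algebraic curves go back to Mikhalkin~\cite{Mikhalkin}, and it underlies the tropical vertex~\cite{GPS}.
Real slopes are treated in~\cite{LP}, a recursion is given in~\cite{Blomme}, and upper bounds for related counts in projective space appear in~\cite{Simms}.
The contributions here are the derivation of this count from the gravitational Feynman rules, the formulas~\eqref{eq:Main} and~\eqref{eq:Bounds} with the equality criterion, and the hardness result.
Hardness of graviton trees with at least three legs of each helicity was recently shown in~\cite{Zhang}.

Section~\ref{sec:Webs} derives the sum over cubic trees.
Section~\ref{sec:Hodges} presents the Hodges formula and the $\mathcal{L}w_{1+\infty}$ Ward identities.
The bounds are the subject of Sec.~\ref{sec:Soft}, and Sec.~\ref{sec:Outside} evaluates two families of amplitudes outside the decay region.
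The proofs of the Hodges formula and of the lower bound are in App.~\ref{app:Hodges} and App.~\ref{app:Lower}.

\paragraph*{Notation.}

As in~\cite{GLSSW}, we take $p_i=\lambda_i\tl_i$ with $\lambda_i=(1,z_i)$ and $\tl_i\in\R^2$, so that $p_{ij}^2=z_{ij}[ij]$ with $z_{ij}=z_i-z_j$.
For sets of legs, $\tl_I=\sum_{i\in I}\tl_i$ and $[I,J]=[\tl_I\tl_J]$.
We write $\hd=2\pi\delta$ and
\begin{align}
    m:=n-2\ge1,\qquad \Sigma:=\{1,\ldots,n-1\}.
\end{align}
We always assume $\sum_i\tl_i=0$.
Then $S_a$ is the sum of those $[aj]$ that are positive.

Let $\tau$ be a cubic tree with legs $1,\ldots,n$.
Each of its $m$ vertices splits the legs into three sets $I,J,K$, with $[I,J]=[J,K]=[K,I]$.
We define
\begin{align}
    N_\tau:=\prod_{\text{vertices}}|[I,J]|.
\end{align}
The kinematics is \emph{generic} if every $N_\tau$ is nonzero.

\section{Single-minus amplitudes as sums over webs}
\label{sec:Webs}

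Our starting point is the Berends--Giele recursion in App.~B of~\cite{GLSSW}, whose cubic vertex is $[I,J]^2$.
Iterating it and amputating the minus-helicity leg $n$ gives
\begin{align}
    \label{eq:Feynman}
    \mathcal{M}_n=-i\sum_\tau N_\tau^2\prod_{e}\frac{1}{P_e^2+i0}\;
    \hd^2\Big(\sum_iz_i\tl_i\Big)\,\hd^2\Big(\sum_i\tl_i\Big),
\end{align}
where $e$ runs over internal edges.
Trees with $N_\tau=0$ are omitted from all such sums.
The stripped amplitude is defined by
\begin{align}
    \label{eq:Stripped}
    \mathcal{M}_n=i^{2-n}M_{1\cdots n}\prod_{i=1}^{n-1}\hd(z_{in})\;\hd^2\Big(\sum_i\tl_i\Big).
\end{align}

\subsection{Schwinger representation}

Root $\tau$ at leg $n$.
Each vertex is then labeled by the set $A\subseteq\Sigma$ of legs that it separates from $n$, and it splits this set as $A=L_A\sqcup R_A$.
The vertex next to leg $n$ has $A=\Sigma$, and the other $m-1$ sets also label the propagators.
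With $\zeta_a=z_a-z_{n-1}$ for $a=1,\ldots,m$, we have
\begin{align}
    \label{eq:Phi}
    P_A^2=\sum_{i\in A}z_i[i,A]=\zeta\cdot\phi_A,\qquad
    (\phi_A)_a:=\begin{cases}[a,A],&a\in A,\\0,&a\notin A.\end{cases}
\end{align}
The $m$ vectors $\phi_A\in\R^m$ of a tree satisfy
\begin{align}
    \label{eq:Jacobian}
    \big|\det(\phi_A)_{A\in\tau}\big|=N_\tau.
\end{align}
To see this, replace each $\phi_A$ by $\phi_A-\phi_{L_A}-\phi_{R_A}$, which does not change the determinant.
The new vector represents the linear form $\sum_{i\in L_A,\,j\in R_A}z_{ij}[ij]$.
Evaluate it with $z$ equal to the indicator function of $L_{A'}$.
These indicators form a basis of the lattice $\mathbb{Z}^{\Sigma}/\mathbb{Z}(1,\ldots,1)$, since they generate the indicator of every leg.
The result is zero unless $A'\subseteq A$, and it is $[L_A,R_A]$ for $A'=A$.
The matrix is thus triangular, which proves~\eqref{eq:Jacobian}.

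If $\tl_n=0$, every $N_\tau$ vanishes.
Otherwise, choose a spinor $\eta$ with $[n\eta]=1$.
Contracting with $\tl_n$ and $\eta$ gives
\begin{align}
    \hd^2\Big(\sum_iz_i\tl_i\Big)=\hd(\zeta\cdot\phi_\Sigma)\,\hd\Big(z_n-z_{n-1}+\sum_a\zeta_a[a\eta]\Big).
\end{align}
Write the first factor as $\int_\R\ed\ell_\Sigma\,e^{i\ell_\Sigma\zeta\cdot\phi_\Sigma}$, and each propagator as $-i\int_0^\infty\ed\ell_A\,e^{i\ell_A\zeta\cdot\phi_A}$.
Then change variables to $c=\sum_A\ell_A\phi_A$.
The Jacobian~\eqref{eq:Jacobian} cancels one power of $N_\tau$, leaving
\begin{gather}
    \label{eq:Fourier}
    \mathcal{M}_n=i^{2-n}\,\hd^2\Big(\sum_i\tl_i\Big)\,\hd\Big(z_n-z_{n-1}+\sum_a\zeta_a[a\eta]\Big)\int\ed^mc\;e^{i\zeta\cdot c}\,W(c),\\
    \label{eq:W}
    W(c):=\sum_{\tau:\;c\in\mathcal{C}_\tau}N_\tau,\qquad
    \mathcal{C}_\tau:=\R\phi_\Sigma+\sum_{A\in\tau,\,A\neq\Sigma}\R_{>0}\,\phi_A.
\end{gather}
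In App.~\ref{app:Hodges}, we prove that $W$ takes a single value away from the boundaries of the cones $\mathcal{C}_\tau$.
Its Fourier transform then supplies the collinear $\delta$-functions in~\eqref{eq:Stripped}, and $M_{1\cdots n}=W$.

\subsection{A sum without cancellations}

The condition $c\in\mathcal{C}_\tau$ has a simple geometric meaning.
Set $c_{n-1}=-\sum_{a\le m}c_a$, $c_n=0$ and $c_I=\sum_{i\in I}c_i$.
Place the vertex $A$ at the point $y_A=\sum_{A'\supseteq A}\ell_{A'}\tl_{A'}$ of the plane, and draw leg $i$ as a ray in the direction $\tl_i$.
By~\eqref{eq:Phi}, a vertex with branches $I,J,K$ obeys $[I,y]=c_I$, and likewise for $J$ and $K$.
Hence it sits at
\begin{align}
    \label{eq:Vertex}
    y=\frac{c_I\tl_J-c_J\tl_I}{[I,J]}.
\end{align}
If all internal lengths are positive, we call this drawing a \emph{web}.
It is a rational tropical curve whose leg $i$ lies on the line $[i,y]=c_i$.

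Consider an internal edge $e$ with branches $I,J$ at one end and $K,L$ at the other.
Its endpoints differ by $\ell_e(\tl_I+\tl_J)$.
Contracting with $\tl_K$ and using~\eqref{eq:Vertex} determines $\ell_e$, and we obtain
\begin{align}
    \label{eq:Webs}
    M_{1\cdots n}=\sum_\tau N_\tau\prod_e\Theta(\ell_e),\qquad
    \ell_e=\frac{c_I[J,K]+c_J[K,I]+c_K[I,J]}{[I,J]\,[K,L]}.
\end{align}
A translation $c_i\to c_i+[i,y_0]$ leaves every $\ell_e$ unchanged, so the condition $c_n=0$ may be dropped.
Thus~\eqref{eq:Webs} holds for any real $c_1,\ldots,c_n$ with zero sum for which no $\ell_e$ vanishes.
Full permutation invariance is now manifest.

Choosing $c$ inside a given cone $\mathcal{C}_\tau$ shows that
\begin{align}
    \label{eq:Nmax}
    M_{1\cdots n}\ge N_{\max}:=\max_\tau N_\tau.
\end{align}
It follows that \emph{$M_{1\cdots n}>0$ unless some $\tl_i$ vanishes or all of them are parallel}.
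We show $N_{\max}>0$ by induction, the case $n=3$ being clear.
For $n\ge4$, it is enough to merge two nonparallel legs such that the other $n-2$ are not all parallel.
Suppose $[12]\neq0$ but $\tl_3,\ldots,\tl_n$ lie on one line.
Then $\tl_1+\tl_2$ lies on that line, so neither $\tl_1$ nor $\tl_2$ does, and we can merge legs $1$ and $3$ instead.

\subsection{Concrete examples}

At three points, \eqref{eq:Webs} reads $M_{123}=|[12]|$.
At four points, the three lengths share the numerator $c_1[23]+c_2[31]+c_3[12]$.
Their denominators $[12][34]$, $[23][14]$ and $[31][24]$ add up to zero by the Schouten identity.
The step functions keep the terms of one sign, so
\begin{align}
    M_{1234}=\tfrac12\big(|[12][34]|+|[13][24]|+|[14][23]|\big),
\end{align}
as found in~\cite{GLSSW}.

\section{Hodges formula}
\label{sec:Hodges}

Let $U\subset\C^m$ be the set of $(x_1,\ldots,x_m)$ for which $x_1,\ldots,x_m$ and $x_{n-1}:=0$ are distinct.
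Leg $n$ may be thought of as sitting at infinity.
With $x_{ij}=x_i-x_j$, define
\begin{align}
    \label{eq:H}
    E_a:=\sum_{j\in\Sigma\setminus\{a\}}[aj]\log x_{aj},\qquad
    H_{ab}:=\frac{\partial E_a}{\partial x_b}=
    \begin{cases}
        -[ab]/x_{ab},&a\neq b,\\
        \sum_{j\in\Sigma\setminus\{a\}}[aj]/x_{aj},&a=b.
    \end{cases}
\end{align}
The real parts $u_a=\operatorname{Re}E_a$ are single-valued.
By the matrix-tree theorem, $\det H$ is the sum over Cayley trees familiar from MHV amplitudes~\cite{NSVW},
\begin{align}
    \label{eq:Cayley}
    \det H=\mathrm{T}_\Sigma:=\sum_{T\in\mathsf{Trees}(\Sigma)}\ \prod_{(i,j)\in T}\frac{[ij]}{x_{ij}}.
\end{align}

Our first main result is that, for all kinematics and every integrable function $\rho$ on $\R^m$,
\begin{align}
    \label{eq:Hodges}
    \int_U\frac{\ed^{2m}x}{(2\pi)^m}\,|\det H|^2\,\rho\big(u(x)\big)=M_{1\cdots n}\int_{\R^m}\rho,
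\end{align}
where $\ed^{2m}x$ is Lebesgue measure.
The proof, in App.~\ref{app:Hodges}, also shows that $M_{1\cdots n}$ is continuous in the spinors.

A Gaussian $\rho$ gives~\eqref{eq:Main}.
A plane wave gives, as a distribution in $\zeta$,
\begin{align}
    \int_U\frac{\ed^{2m}x}{(2\pi)^m}\,|\det H|^2\prod_{i<j<n}|x_{ij}|^{\,ip_{ij}^2}=M_{1\cdots n}\prod_{a=1}^m\hd(\zeta_a).
\end{align}
The left side has the form of a closed-string integral with imaginary $\alpha'$, reminiscent of the $N=2$ string~\cite{OV}.

\subsection{Counting solutions}

If all brackets are integers, then $x\mapsto(e^{E_1},\ldots,e^{E_m})$ is an algebraic map from $U$ to $(\C^*)^m$.
The measure $|\det H|^2\ed^{2m}x$ is the pullback of $\prod_a\ed\log|\mu_a|\ed\arg\mu_a$ under this map.
The left side of~\eqref{eq:Hodges} is therefore $\int\rho$ times the number of preimages of a generic point $\mu$.
That is,
\begin{align}
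    \label{eq:Count}
    M_{1\cdots n}=\#\Big\{x\in U:\ \prod_{j\in\Sigma\setminus\{a\}}x_{aj}^{[aj]}=\mu_a,\quad a=1,\ldots,m\Big\}.
\end{align}
The equality of~\eqref{eq:Webs} and~\eqref{eq:Count} is a form of the tropical correspondence theorem~\cite{Mikhalkin,GPS}.

\subsection{\texorpdfstring{$\mathcal{L}w_{1+\infty}$}{Lw} Ward identities}

Let a superscript $(i)$ denote the shift $\tl_i\to\tl_i+\tl_s$.
The determinant obeys the Ward identity known from the MHV sector~\cite{GHM},
\begin{align}
    \label{eq:WardT}
    \mathrm{T}_\Sigma=\sum_{i\in\Sigma\setminus\{s\}}\frac{[si]}{x_{si}}\,\mathrm{T}^{(i)}_{\Sigma\setminus\{s\}}.
\end{align}
Indeed, \eqref{eq:Cayley} vanishes as $x_s\to\infty$, and its residue at $x_s=x_i$ is found by contracting the edge $(s,i)$.
This identity is exact at finite $\tl_s$ and generates $\mathrm{T}_\Sigma$ from the three-point seed $[12]/x_{12}$.
Combined with~\eqref{eq:Hodges}, it fixes the amplitude in every chamber, with no analyticity assumption.

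The Ward identity for $M_{1\cdots n}$ itself, which was postulated in~\cite{GLSSW}, can also be derived.
Fix generic kinematics for $n-1\ge3$ hard legs, and a spinor $w$ that is not parallel to any of their proper partial sums.
Add a leg $\tl_s=\epsilon w$, and move the hard spinors by $O(\epsilon)$ to conserve momentum.
Then, for all sufficiently small $\epsilon>0$,
\begin{align}
    \label{eq:WardM}
    M_{1\cdots n}=\sum_{i:\,[si]>0}[si]\,M^{(i)}_{\hat s}=\frac12\sum_{i\neq s}|[si]|\,M^{(i)}_{\hat s},
\end{align}
where $M_{\hat s}$ is the amplitude without leg $s$.

The proof parallels the wall-crossing argument given for the index in~\cite{GLMS}.
Choose generic lines for the hard legs.
Put leg $s$ on a line that has the vertices~\eqref{eq:Vertex} of all hard trees strictly on one side.
Since $c_s=O(\epsilon)$, the hard lines need only move by $O(\epsilon)$.
An $n$-point tree is a hard tree with $s$ attached to one edge or leg.
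As $\epsilon\to0$, its vertices tend to those of the hard tree, together with the point where the soft line meets the line of that edge.
For small $\epsilon$, it therefore contributes to~\eqref{eq:Webs} exactly when the hard tree is a web and the soft line crosses that edge.
The edges crossed are the external legs $i$ with one definite sign of $[si]$.
The weight is $|[si]|$ times the shifted weight of the hard web, and the same hard webs compute each $M^{(i)}_{\hat s}$.
Placing the soft line on either side gives the sums over either sign, and their average is the last form in~\eqref{eq:WardM}.

\section{The soft product in general kinematics}
\label{sec:Soft}

We use B\'ezout's theorem in the following form~\cite[Thm.~12.3, Cor.~12.4]{Fulton}.
For $m$ hypersurfaces in $\C\mathbb{P}^m$, the multiplicities of the isolated intersection points add up to at most the product of the degrees.
Each multiplicity is at least the product of the orders to which the $m$ equations vanish at that point.

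\subsection{Upper bound}

Take integer spinors with all $S_a>0$, since otherwise $M_{1\cdots n}=0$.
Homogenize~\eqref{eq:Count} with a coordinate $x_0$, and collect positive and negative powers:
\begin{align}
    \label{eq:Hypersurfaces}
    G_a^+=\mu_aG_a^-,\qquad
    \frac{G_a^+}{G_a^-}=x_0^{[an]}\prod_{j\in\Sigma\setminus\{a\}}x_{aj}^{[aj]}.
\end{align}
Both polynomials $G_a^\pm$ have degree $S_a$.
For generic $\mu$, the $M_{1\cdots n}$ solutions in $U$ are isolated, so $M_{1\cdots n}\le S_1\cdots S_m$.
By permutation invariance, any two legs can play the roles of $n-1$ and $n$.
Hence
\begin{align}
    \label{eq:Upper}
    M_{1\cdots n}\le\prod_{a\neq p,q}S_a\qquad\text{for all }p\neq q.
\end{align}
This extends to rational spinors by homogeneity, and to real ones by continuity.
In particular, $M_{1\cdots n}/n!$ grows at most exponentially in $n$ when the spinors are bounded.

\subsection{Saturation and the decay region}

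For $[pq]\neq0$, define the region
\begin{align}
    \mathcal{D}_{pq}:\qquad \tl_a=-\alpha_a\tl_p-\beta_a\tl_q,\qquad\alpha_a,\beta_a\ge0\quad\text{for all }a\neq p,q.
\end{align}
Up to relabeling and a linear change of frame, its interior is the decay region of~\cite{GLSSW}.
Indeed, with $\tl_i=\omega_i(1,\tilde z_i)$, the conditions imposed there place $\tl_1,\ldots,\tl_{n-2}$ in the open cone spanned by $-\tl_{n-1}$ and $-\tl_n$.
Conversely, such spinors have $\omega_a>0$ in any frame with $0<\omega_{n-1}\ll-\omega_n$.

We claim that \emph{equality holds in~\eqref{eq:Upper} throughout $\mathcal{D}_{pq}$, and at no generic point outside it}.

Inside $\mathcal{D}_{pq}$, we may assume $[pq]>0$.
Then $[ap]\ge0\ge[aq]$, and the other legs can be ordered by angle so that $[ab]\ge0$ whenever $b$ precedes $a$.
Attach them in this order to a line running from $p$ to $q$.
In the resulting tree, leg $a$ contributes $[ap]+\sum_{b\prec a}[ab]=S_a$.
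So~\eqref{eq:Nmax} and~\eqref{eq:Upper} meet, which recovers the product formula of~\cite{GLSSW}.

Now take a generic point outside $\mathcal{D}_{pq}$, so that $n\ge4$.
The convex cone generated by the $\tl_a$ with $a\neq p,q$ contains $-\tl_p-\tl_q$.
It also contains a leg outside the cone spanned by $-\tl_p$ and $-\tl_q$.
The segment joining these two vectors avoids the origin by genericity, so it crosses the ray of $-\tl_p$ or of $-\tl_q$, say the former.
In the plane, a positive combination needs at most two generators, and genericity excludes one.
Hence $-\tl_p=\sigma\tl_a+\sigma'\tl_b$ for some $a,b\neq p,q$ and $\sigma,\sigma'>0$.
This implies
\begin{align}
    \label{eq:Signs}
    [ap][ab]<0,\qquad[bp][ba]<0.
\end{align}
We show that these signs force a deficit,
\begin{align}
    \label{eq:Deficit}
    \prod_{i\neq p,q}S_i-M_{1\cdots n}\ \ge\ \min\big(|[ap]|,|[ab]|\big)\,\min\big(|[bp]|,|[ab]|\big)\,M'.
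\end{align}
Here $M'$ is the $(n{-}2)$-point amplitude with $a,b,p$ merged into the leg $\tl_a+\tl_b+\tl_p$, and $M':=1$ if $n=4$.

Since~\eqref{eq:Signs} is an open condition, it again suffices to treat integer spinors.
Label $p=n-1$ and $q=n$.
By~\eqref{eq:Signs}, the factors $x_a$ and $x_{ab}$ occur on opposite sides of equation $a$ in~\eqref{eq:Hypersurfaces}, while $x_b$ and $x_{ab}$ occur on opposite sides of equation $b$.
Both equations therefore hold on the locus $x_a=x_b=0$, where they vanish at least to the orders given by the two minima in~\eqref{eq:Deficit}.
On this locus, the remaining equations are those of $M'$.
They have $M'$ solutions whose remaining coordinates are distinct and nonzero.

These $M'$ points are isolated solutions of the full system.
Indeed, only finitely many solutions lie in $U$.
At a nearby solution outside $U$, one of $x_a,x_b,x_{ab}$ vanishes, and equations $a$ and $b$ then force all three to vanish.
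B\'ezout's theorem now gives~\eqref{eq:Deficit}.
Its right side is positive at generic kinematics by~\eqref{eq:Nmax}, which proves the claim.

\subsection{Lower bound}

Outside the decay regions, the soft product still controls the size of the amplitude.
In App.~\ref{app:Lower}, we show that for any kinematics there is a single tree with
\begin{align}
    \label{eq:Lower}
    N_\tau\ge C_0^{-n}B.
\end{align}
Together with~\eqref{eq:Nmax} and~\eqref{eq:Upper}, this proves~\eqref{eq:Bounds}, our second main result.
Thus $\log M_{1\cdots n}=\log B+O(n)$ wherever the amplitude is nonzero, uniformly in all soft and collinear limits.

The constant produced by the proof is far too large to be useful numerically.
We have not determined its best value, but the next section shows that $C_0\ge\sqrt e$.

\section{Amplitudes outside the decay region}
\label{sec:Outside}

\subsection{Exponential suppression}

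Take $k+1$ ``horizontal'' legs $(1,0)$, $k$ ``vertical'' legs $(0,1)$, and $\tl_n=-(k+1,k)$, so that $n=2k+2$.
The soft factors are $k$, $k+1$ and $k(k+1)$, respectively.
We find
\begin{align}
    \label{eq:Bipartite}
    M_{1\cdots n}=k!\,(k+1)^{k-1},\qquad
    \frac{M_{1\cdots n}}{B}=\frac{k!}{k^{k+1}}=e^{-n/2+O(\log n)}.
\end{align}
For this example only, we borrow a formula from Sec.~IV\,A of~\cite{GLSSW}, whose derivation requires only that $\tl_1,\ldots,\tl_{n-1}$ lie in an open half-plane:
\begin{align}
    M_{1\cdots n}=\sum_{T\in\mathsf{Trees}(\Sigma)}\ \prod_{e=(i,j)\in T}|[ij]|\,\Theta(f_e),\qquad
    f_e=\frac{[A_e,\Sigma\setminus A_e]}{[ij]}.
\end{align}
Here $A_e$ is the component of $T\setminus e$ that contains $i$.

By continuity, only trees whose edges join a horizontal leg $i$ to a vertical leg $j$ survive.
If $A_e$ has $h$ horizontal and $h'$ vertical legs, then $f_e=kh-(k+1)h'\neq0$.
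This is the flow through $e$ when each horizontal leg supplies $k$ units and each vertical leg absorbs $k+1$.
If all flows are positive, every vertical leg must have at least two edges, and hence exactly two, because there are $2k$ edges in all.
Conversely, in that case $h=h'+1$ and $f_e=k-h'>0$.
So we are counting trees on $k+1$ labeled vertices with labeled edges, and Cayley's formula gives~\eqref{eq:Bipartite}.

\subsection{Hardness of exact evaluation}

Now take $k$ legs $(a_i,0)$ with $a_i$ positive integers, two legs $(0,1)$, and $\tl_n=-(\sum_ia_i,2)$, so that $n=k+3$.
Then
\begin{align}
    \label{eq:Khintchine}
    M_{1\cdots n}=K(a)\prod_{i=1}^ka_i,\qquad
    K(a):=\frac12\sum_{\varepsilon\in\{\pm1\}^k}|\varepsilon\cdot a|.
\end{align}
To prove this, put the two vertical legs at $x=0$ and $x=w$.
After a redefinition of the generic constants, the equations in~\eqref{eq:Count} become
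\begin{align}
    \big(x_i(w-x_i)\big)^{a_i}=\mu_i,\qquad
    g:=\prod_{i=1}^k(w-x_i)^{a_i}=\mu_0.
\end{align}
The first $k$ equations define $\prod_ia_i$ disjoint curves $x_i(w-x_i)=\nu_i$, one for each choice of roots $\nu_i^{a_i}=\mu_i$.
The $\nu_i$ are distinct and nonzero, so each curve lies in $U$ except over $w=0$.
The function $g$ has no zeros or poles at finite $w$.
Over $w=\infty$, each curve has $2^k$ unramified branches, on which $w-x_i\propto w^{\varepsilon_i}$ and $g\propto w^{\varepsilon\cdot a}$ at leading order.
The number of solutions of $g=\mu_0$ equals the number of poles of $g$, which is $\sum_\varepsilon\max(\varepsilon\cdot a,0)=K(a)$.
This proves~\eqref{eq:Khintchine}.

Computing the sum $K$ is known to be \#P-hard~\cite{GNR}.
Explicitly, $|X+1|+|X-1|=2\max(|X|,1)$ gives
\begin{align}
    K(a_1,\ldots,a_k,1)-2K(a_1,\ldots,a_k)=\#\{\varepsilon:\ \varepsilon\cdot a=0\}.
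\end{align}
Two amplitudes therefore count the ways to split a list of integers into two parts with equal sums, which is a \#P-complete problem.
Hence \emph{computing $M_{1\cdots n}$ from integer spinors written in binary is \#P-hard}.
A polynomial-time formula for general kinematics would imply $\mathrm{P}=\mathrm{NP}$.

\appendix

\section{Derivation of the Hodges formula}
\label{app:Hodges}

Let $I(\rho)$ denote the left side of~\eqref{eq:Hodges}, with $\rho$ smooth and compactly supported.
We prove that $I(\rho)$ is a constant multiple of $\int\rho$, and that the function $W$ in~\eqref{eq:W} equals this constant.
The only input from the main text is~\eqref{eq:Jacobian}.
The scaling limit below is analogous to the field-theory limit of a string amplitude~\cite{Tourkine}.

\paragraph{Local coordinates.}

The quotient of $U$ by rescalings is the moduli space of $n$ points on the sphere.
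It has a smooth compactification $\overline{\mathcal{M}}_{0,n}$ with normal crossing boundary~\cite{Knudsen}.
There is one boundary divisor for each $A\subsetneq\Sigma$ with $|A|\ge2$, on which the points of $A$ collide.
The divisors through a given point form a family $\mathcal{N}$ of nested or disjoint sets, and the maximal families are the cubic trees.

Around any point, there is a polydisc with coordinates $|t_1|,\ldots,|t_{m-1}|<1$ and a scale coordinate $t_0\in\C^*$.
Each $A\in\mathcal{N}$ has its own coordinate $t_{k(A)}$, and
\begin{align}
    x_{ij}=t_0\,g_{ij}(t_1,\ldots,t_{m-1})\prod_{A\in\mathcal{N}:\ i,j\in A}t_{k(A)},
\end{align}
with $g_{ij}$ holomorphic and nonzero near the closed polydisc.
Set $\phi_0=\phi_\Sigma$ and $\phi_{k(A)}=\phi_A$, and set $\phi_k=0$ for the other coordinates.
Writing $t_k=e^{-\ell_k+i\vartheta_k}$, we have
\begin{align}
    \label{eq:Local}
    u=-\sum_{k=0}^{m-1}\ell_k\phi_k+\operatorname{Re}h,\qquad
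    |\det H|^2\ed^{2m}x=|f|^2\ed^m\ell\ed^m\vartheta,\qquad
    f=\det\big(\phi_k+t_k\partial_kh\big)_{k=0}^{m-1}.
\end{align}
Here $h_a=\sum_j[aj]\log g_{aj}$ is independent of $t_0$ and is bounded together with its derivatives.

Cover $\overline{\mathcal{M}}_{0,n}$ by finitely many such charts, with exactly one centered at each cubic tree, and fix a subordinate partition of unity.
These choices are independent of the kinematics.

\paragraph{Basic estimate.}

Expand $f=\sum_Jf_J$ over $J\subseteq\{1,\ldots,m-1\}$, where $f_J$ has columns $t_k\partial_kh$ for $k\in J$ and $\phi_k$ for $k\notin J$.
Let $w_J$ be the $(m-|J|)$-dimensional volume spanned by the latter columns.
Then
\begin{align}
    \label{eq:fJ}
    |f_J|\le Cw_J\exp\Big(-\sum_{k\in J}\ell_k\Big),
\end{align}
where $C$ denotes constants that are locally uniform in the kinematics.

If $w_J=0$, then $f_J=0$.
Otherwise, fix $\vartheta$ and the $\ell_k$ with $k\in J$.
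For $R\ge1$, the condition $|u|\le R$ confines the other $\ell_k$ to a set of volume at most $CR^{m-|J|}/w_J$.
In both cases,
\begin{align}
    \label{eq:Estimate}
    \int_{|u|\le R}|f_J|^2\ed^m\ell\ed^m\vartheta\le Cw_JR^{m-|J|}.
\end{align}
In particular, $I(\rho)$ is finite.

\paragraph{Continuity.}

Consider the contribution of $f_J\bar f_{J'}$ to $I(\rho)$ as the kinematics approaches a given point.
If $w_J$ or $w_{J'}$ vanishes there, the contribution tends to zero by~\eqref{eq:Estimate} and the Cauchy--Schwarz inequality.
This is also its value at that point.

If $w_J\neq0$ there, then for nearby kinematics the support of $\rho(u)$ lies in a fixed region $\sum_{k\notin J}|\ell_k|\le C(1+\sum_{k\in J}\ell_k)$.
The exponential in~\eqref{eq:fJ} is square-integrable over this region.
So when both $w_J$ and $w_{J'}$ are nonzero, dominated convergence applies.
Hence $I(\rho)$ is continuous in the spinors.

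\paragraph{Independence of the test function.}

First take generic kinematics.
Every family $\mathcal{N}$ extends to a cubic tree, so by~\eqref{eq:Jacobian} the vectors $\phi_\Sigma$ and $\phi_A$, $A\in\mathcal{N}$, are linearly independent.
A sequence leaving every compact subset of $U$ has a subsequence in one chart along which $\ell_0$ or some $\ell_{k(A)}$ diverges.
Then $|u|\to\infty$ by~\eqref{eq:Local}.
Thus the map $u:U\to\R^m$ is proper.

The form $\omega=\bigwedge_a\ed\operatorname{Im}E_a$ is single-valued and closed on $U$, and
\begin{align}
    |\det H|^2\ed^{2m}x=\pm\ed u_1\wedge\cdots\wedge\ed u_m\wedge\omega,
\end{align}
with a sign that depends only on $m$.
If $\int\rho=0$, then $\rho\ed^mc=\ed\xi$ for a compactly supported form $\xi$ on $\R^m$.
By properness, $u^*\xi\wedge\omega$ has compact support in $U$, so Stokes' theorem gives $I(\rho)=0$.

By continuity, this remains true at nongeneric kinematics.
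Therefore $I(\rho)=I_0\int\rho$ for all $\rho$, where $I_0$ is a continuous function of the spinors.

\paragraph{Scaling limit.}

Let $\rho_R(u)=R^{-m}\rho(-u/R)$, so that $I(\rho_R)=I_0\int\rho$ for every $R$.
By~\eqref{eq:Estimate}, each term $f_J\bar f_{J'}$ with $J$ or $J'$ nonempty contributes $O(R^{-1/2})$.
By~\eqref{eq:Jacobian}, the remaining term $|f_\emptyset|^2$ equals $N_\tau^2$ in the chart centered at $\tau$.
It vanishes in all other charts, since there some $\phi_k$ is zero.

In a chart with $N_\tau\neq0$, rescale $\ell\to R\ell$.
The integrand is then bounded and supported in a fixed bounded set.
As $R\to\infty$, the coordinates $t_1,\ldots,t_{m-1}$ tend to the center of the chart, where the partition of unity equals one.
The angles contribute $(2\pi)^m$, and so
\begin{align}
    I_0\int\rho=\sum_\tau N_\tau^2\int_{\R\times\R_{>0}^{m-1}}\ed^m\ell\;\rho\Big(\sum_{A\in\tau}\ell_A\phi_A\Big)=\int\ed^mc\;W(c)\,\rho(c).
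\end{align}
Since $\rho$ is arbitrary, $W=I_0$ away from the boundaries of the cones.
By~\eqref{eq:Fourier}, this constant is $M_{1\cdots n}$.
We have shown that $u$ pushes the measure in~\eqref{eq:Hodges} forward to $M_{1\cdots n}$ times Lebesgue measure, so~\eqref{eq:Hodges} holds for every integrable $\rho$.

\section{Proof of the lower bound}
\label{app:Lower}

We may assume that the spinors $v_i:=\tl_i$ are nonzero and span the plane, since otherwise $B=0$.
Define
\begin{align}
    Z=\sum_{i=1}^nS_i,\qquad Q=Z^{-2}\prod_{i=1}^nS_i,\qquad\kappa=N_{\max}/Q.
\end{align}
Since $|[ij]|\le S_j$, every $S_i$ is at most $Z/3$.
The two largest soft factors are therefore at least $Z/n$ and $Z/(2n)$, and $B\le2n^2Q$.
To prove~\eqref{eq:Lower}, it suffices to show that $\kappa\ge C^{-n}$, where $C$ now denotes absolute constants.
We do this by repeatedly merging a fixed fraction of the legs into one.

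\paragraph{Choice of frame.}

The ratio $\kappa$ is $GL(2,\R)$-invariant.
Following~\cite{Petty}, we minimize the total Euclidean length $\sum_i|v_i|$ over $SL(2,\R)$, and then rescale it to one.
Stationarity gives $\sum_i[e,v_i]^2/|v_i|=1/2$ for every unit vector $e$.
Hence
\begin{align}
    \label{eq:Frame}
    \sum_i|v_i|=1,\qquad\sum_i|[e,v_i]|\ge\frac12.
\end{align}
It follows that $|v_i|/4\le S_i\le|v_i|$, and so $Q\le16\prod_i|v_i|$.

\paragraph{Chains.}

A \emph{chain} is an ordered list $A=(a_0,\ldots,a_k)$ of distinct legs.
Its \emph{momentum} is $P=\sum_jv_{a_j}$, and its \emph{load} is $\sum_{j\ge1}|v_{a_j}|$.
We also set
\begin{align}
    \gamma(A)=\prod_{j=1}^k\frac{|[v_{a_0}+\cdots+v_{a_{j-1}},\,v_{a_j}]|}{|v_{a_j}|}\le1.
\end{align}

Suppose that $P\neq0$ and the load is at most $1/8$.
Replace the legs of $A$ by the single leg $P$, and use primes for the new configuration.
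The second sum in~\eqref{eq:Frame} drops by at most twice the load, so it is still at least $1/4$.
Thus the new spinors span the plane, $S_i'\ge|v_i'|/8$ and $Z'\le1$.
Attaching the legs of $A$ one at a time extends any tree of the new configuration to a tree of the old one.
Therefore $N_{\max}\ge\gamma(A)N'_{\max}\prod_{j\ge1}|v_{a_j}|$, and
\begin{align}
    \label{eq:Merge}
    \kappa\ge\frac{\gamma(A)\,|P|}{16\cdot8^n}\,\kappa'.
\end{align}

We will extend chains in only one way.
Given new legs $v$ for which the brackets $[P,v]$ all have the same sign, append them in order of increasing angle from $P$.
The bracket of an earlier new leg with a later one then has that sign too, or vanishes.
So each new factor in $\gamma$ is at least $|[P,v]|/|v|$.

\paragraph{Doubling a chain.}

Call $A$ an \emph{$r$-chain} if $|P|\ge r$ and its load is at most $18r$.
Given an $r$-chain with $r\le2^{-9}$, we construct a $2r$-chain $\hat A$, with momentum $\hat P$, such that
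\begin{align}
    \label{eq:Doubling}
    |[P,\hat P]|\ge r^2/4,\qquad\gamma(\hat A)\ge\gamma(A)\,(r/8)^{1+256nr}.
\end{align}

Let $e=P/|P|$.
By~\eqref{eq:Frame} and momentum conservation, the positive brackets $[e,v_i]$ add up to at least $1/4$.
The legs of $A$ contribute at most $18r$ to this total, because their brackets with $e$ sum to zero.
Legs with $[e,v]<|v|/8$ contribute at most $1/8$.
Hence the legs outside $A$ with $[e,v]\ge|v|/8$ have total length at least $1/16$.

If one of these has length at least $2r$, let $\hat A$ consist of that leg alone.
Then $\gamma(\hat A)=1$ and~\eqref{eq:Doubling} holds.

Otherwise, select these legs from the longest down, until their total length reaches $16r$.
This takes at most $1+256nr$ legs, and their total length is below $18r$.
Append them to $A$ in angular order.
Each new factor in $\gamma$ is at least $r/8$, the load is at most $36r$, and $[e,\hat P]\ge2r$.
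So $\hat A$ is a $2r$-chain satisfying~\eqref{eq:Doubling}.

The longest leg has length at least $1/n$, so it is an $r$-chain for $r=2^{-9-j_0}$, where $j_0=\lceil\log_2n\rceil$.
Starting from it, apply the doubling step for $r=2^{-9-j}$ with $j=j_0,\ldots,0$.
The last two chains have momenta with $|P|,|\hat P|\ge2^{-9}$ and $|[P,\hat P]|\ge2^{-20}$.
Both have load at most $36\cdot2^{-9}$ and satisfy
\begin{align}
    -\log_2\gamma\le\sum_{j=0}^{j_0}(12+j)\big(1+2^{-j-1}n\big)\le Cn.
\end{align}

\paragraph{Absorbing short legs.}

Let $F$ be the set of the $\lceil n/64\rceil$ shortest legs, and suppose first that their total length is at most $1/32$.
Every partial sum of the $v_i$ has length at most $1/2$.
The Schouten identity $[P,\hat P]v=[v,\hat P]P+[P,v]\hat P$ therefore gives
\begin{align}
    \max\big(|[P,v]|,|[\hat P,v]|\big)\ge2^{-20}|v|\qquad\text{for every }v.
\end{align}
At least a quarter of the legs in $F$ obey this bound for the same chain, and with the same sign of the bracket.
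Append to that chain, in angular order, those among them that it does not yet contain.

The resulting chain has $\gamma\ge C^{-n}$, and its load is at most $36\cdot2^{-9}+1/32<1/8$.
If $s$ is the length just appended, its momentum has length at least $\max(2^{-9}-s,\,2^{-20}s)\ge2^{-30}$.
It has at least $n/256$ legs.
It also has at least two, since the chosen legs are not parallel to the momentum of the chain being extended.
Merging it and using~\eqref{eq:Merge}, we get
\begin{align}
    \label{eq:Step}
    \kappa\ge C^{-n}\kappa',\qquad n'\le(1-2^{-9})\,n.
\end{align}

\paragraph{Conclusion.}

The total length of $F$ is less than $1/64+1/n$.
So if it exceeds $1/32$, then $n<64$, the set $F$ is a single leg, and every leg is longer than $1/32$.
The configurations with $n<64$ that satisfy~\eqref{eq:Frame} and have all $|v_i|\ge1/32$ form a compact set.
On this set $\kappa$ is continuous, and it is positive by the argument following~\eqref{eq:Nmax}.
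Hence it is bounded below there by an absolute constant $\kappa_0>0$.

For an arbitrary configuration, apply~\eqref{eq:Step} repeatedly, restoring the frame~\eqref{eq:Frame} each time, until this compact set is reached.
The number of legs decreases geometrically, so $\kappa\ge\kappa_0\,C^{-512n}$.
This proves~\eqref{eq:Lower}.

\end{document}
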